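\documentclass{amsart}

\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\mk}{\mathsf{mk}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

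\title[Connes' metric for lattices and discrete linear groups]{Connes' Metric for Non-Uniform Lattices and Discrete Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1989 Connes described two ways to put a spectral triple on the reduced $C^\ast$-algebra of a discrete subgroup of a semisimple Lie group: through a length function, and through the Witten deformation of the de Rham operator of the symmetric space. We decide whether these triples are metric for all non-uniform lattices, including $\mathrm{PSL}_n(\Z)$, when the length is the Riemannian one. Neither is: the state space has infinite diameter. The same happens for every Dirac operator given by a coarsely Lipschitz function on the Lie group which is definable in an o-minimal structure, and, for lengths defined by singular values, for commutators of every order. For the Witten operator we find the exact rate of divergence, which is $\log R$ on the ball of radius $R$. We then remove the obstruction with a linear twist. For every discrete subgroup of $\SL_n(\R)$ and every admissible weight $w$, we give an explicit twisted spectral triple which is metric as soon as $1/w$ is integrable at infinity. For doubling weights this condition is necessary when the group contains a nontrivial unipotent element. An exponential weight yields a finitely summable metric twisted spectral triple. No rapid decay estimate is used.
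\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Dirac operator of a spectral triple defines a distance between states \cite{Connes89}. When this distance induces the weak* topology, the triple is called metric, and it gives a compact quantum metric space in the sense of Rieffel \cite{Rieffel98}. Discrete groups are a basic source of spectral triples, and the problem of deciding which of these are metric goes back to \cite{Rieffel02}; see \cite{Austad26} for a recent account. This paper treats lattices in semisimple Lie groups, and more generally discrete linear groups, with the Dirac operators which come from the ambient Lie group. For non-uniform lattices we show that the answer is negative, we measure the failure, and we find how much stronger the operator must be for the answer to become positive.

\begin{notation}
For a countable group $\Gamma$, we regard $\C\Gamma\subseteq C^\ast_r(\Gamma)$ as acting on $\ell^2(\Gamma)$. The matrix of $a\in C_r^\ast(\Gamma)$ is $(\widehat a(\gamma\gamma'^{-1}))_{\gamma,\gamma'}$, and $\tau(a)\coloneqq\widehat a(1)$. A function and the corresponding multiplication operator are denoted by the same letter, and $\ad_\varphi(T)\coloneqq[\varphi,T]$. The compression of an operator $T$ to $\ell^2(A)$ is $T_A$. The letters $C,c$ stand for positive constants which may change from line to line and depend only on the fixed data.
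\end{notation}

\begin{definition}
Let $\Lip$ be a seminorm on a dense subspace of the self-adjoint part of a unital $C^\ast$-algebra $\A$, with $\Lip(1)=0$. The \emph{Monge--Kantorovich distance} between two states is
\[
\mk_\Lip(\varphi,\psi)\coloneqq\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\leq1\}\in[0,\infty].
\]
If $\A=C^\ast_r(\Gamma)$ and a length function on $\Gamma$ is given, we also set
\[
\rad_R(\Lip)\coloneqq\sup\{\|a\|:a=a^\ast,\ \tau(a)=0,\ \Lip(a)\leq 1\},
\]
where $a$ ranges over the elements of $\C\Gamma$ supported in the ball of radius $R$.
\end{definition}

The diameter of the state space is at least $\rad_R(\Lip)$ for all $R$. By Rieffel's criterion \cite[Theorem 1.8]{Rieffel98}, \cite[Proposition 1.3]{OR05}, the distance $\mk_\Lip$ induces the weak* topology on the states of $C_r^\ast(\Gamma)$ if and only if $\{a=a^\ast:\tau(a)=0,\ \Lip(a)\leq1\}$ is totally bounded in norm.

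\begin{notation}
For $g\in\SL_n(\R)$, with $n\geq2$, let $s_1(g)\geq\dots\geq s_n(g)$ be the singular values, and put
\[
\alpha_k(g)\coloneqq\log\frac{s_k(g)}{s_{k+1}(g)}\quad(1\leq k<n),\qquad r(g)\coloneqq\sum_k\alpha_k(g)=\log\bigl(\|g\|\,\|g^{-1}\|\bigr).
\]
Balls in a subgroup of $\SL_n(\R)$ are taken with respect to $r$, unless another length is named.
\end{notation}

The first construction of \cite{Connes89} takes multiplication by a length function $\ell$ as the Dirac operator on $\ell^2(\Gamma)$. If $\Gamma$ acts on a symmetric space $X$ of noncompact type with base point $o$, the natural choice is $\ell(\gamma)=d(o,\gamma o)$. The second construction, see also \cite[IV.9]{Connes94}, uses the operator
\begin{equation}\label{witten-eq}
D_X\coloneqq d+d^\ast+\mathsf c(V)\qquad\text{on }L^2(X,\Lambda^\ast_\C T^\ast X),
\end{equation}
where $V$ is the gradient of $\frac12d(o,\cdot)^2$ and $\mathsf c(v)=v^\flat\wedge{}+\iota_v$. This is Connes' $\theta$-summable module. We write $\Lip_X$ for its commutator seminorm on $\C\Gamma$. Both constructions are governed by functions on the Lie group of the following kind.

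\begin{definition}\label{tame-def}
Let $G$ be a semialgebraic subgroup of $\SL_n(\R)$. A function $F:G\to M_q(\C)$ is \emph{tame} if it is definable in an o-minimal expansion of the real field and
\[
\|F(gx)-F(x)\|\leq C(1+r(g))\qquad(g,x\in G).
\]
For a discrete subgroup $\Gamma$ of $G$ and $a\in\C\Gamma$, we put
\[
\Lip_F(a)\coloneqq\sup_{h\in G}\|[F^h,a\otimes1]\|,\qquad F^h(\gamma)\coloneqq F(\gamma h),
\]
the norm being taken on $\ell^2(\Gamma)\otimes\C^q$.
\end{definition}

By Wilkie's theorem \cite{Wilkie96}, the real field with the exponential function is o-minimal. So definability holds for all functions built from matrix entries, eigenvalues and spectral projections by algebraic operations and real exponentials and logarithms.

Our first result, Theorem \ref{tame-thm}, says that if $\Gamma$ contains a nontrivial unipotent element, then
\[
\rad_R(\Lip_F)\geq c\log R
\]
for every tame $F$ and all large $R$. It follows that for every non-uniform lattice, both of Connes' triples give the state space infinite diameter. Theorem \ref{iterated-thm} adds that, for lengths defined by singular values, passing to iterated commutators does not help.

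Our second result, Theorem \ref{rate-thm}, gives the exact rate for the operator \eqref{witten-eq}: for every non-uniform lattice, and every base point with trivial stabilizer,
\[
c\log R\leq\rad_R(\Lip_X)\leq C\log R\qquad(R\text{ large}).
\]
Thus no tame operator does better than Connes' operator. The upper bound holds for all discrete groups of isometries of Hadamard manifolds of bounded curvature.

To obtain a quantum metric we pass to the linearly twisted triples of Latr\'emoli\`ere. We use the definitions as stated in \cite[Section 1]{Latremoliere26}.

\begin{definition}\label{twisted-def}
A \emph{twisted spectral triple} $(\A,\Hil,D,\rho)$ consists of a unital $C^\ast$-algebra $\A$ of operators on $\Hil$, a self-adjoint operator $D$ with compact resolvent, and a linear map $\rho$ from a dense subspace $\A_\rho\subseteq\A$ to the bounded operators on $\Hil$. Each $a\in\A_\rho$ is required to preserve $\dom D$, with $[D,a]_\rho\coloneqq Da-\rho(a)D$ bounded. For $\kappa>0$, the triple is \emph{$\kappa$-metric} when the following hold.
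\begin{enumerate}
\item The self-adjoint elements of $\A_\rho$ are dense among those of $\A$, and the Monge--Kantorovich distance of $a\mapsto\max\{\|[D,a]_\rho\|,\kappa\|a-\rho(a)\|\}$ induces the weak* topology.
\item Whenever a net $a_j\in\A_\rho$ converges in norm to $a$, with $\rho(a_j)\to T$ in the weak operator topology and $\sup_j\|[D,a_j]_\rho\|<\infty$, one has $a\in\A_\rho$ and $\rho(a)=T$.
\item $\rho(1)=1$.
\end{enumerate}
\end{definition}

Our Dirac operator is multiplication by
\[
D_w=c_0+\sum_{k=1}^{n-1}\alpha_k\,c_k+\sum_{k=1}^{n-1}w(\alpha_k)\,S_k\,c_k'
\]
on a $\Gamma$-invariant net in $\SL_n(\R)$. Here $S_k(g)$ is the reflection in the span of the top $k$ eigenvectors of $g^{\mathsf T}g$, the $c_k,c_k'$ are Clifford generators, and $w$ is a weight. The twist cancels the variation of the weight and keeps the variation of the flag. Our third result, Theorem \ref{metric-thm}, is that for \emph{every} discrete subgroup $\Gamma$ of $\SL_n(\R)$ meeting $\SO(n)$ trivially, the resulting triple is $\kappa$-metric provided that
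\begin{equation}\label{dini-eq}
\int_1^\infty\frac{dt}{w(t)}<\infty .
\end{equation}
If $\Gamma$ contains a nontrivial unipotent element and $w$ is doubling, then \eqref{dini-eq} is also necessary. The assumption on $\SO(n)$ is a normalization (Example \ref{all-ex}). In particular, $\SL_n(\Z)$ and all lattices in linear semisimple Lie groups, uniform or not and of any rank, carry explicit finitely summable metric twisted spectral triples.

The lower bounds come from elements supported on a unipotent cyclic subgroup. Along its orbits a tame function has logarithmic variation, which is a Carleson condition. The upper bounds come from a descent. We compress an operator to a set of points which are seen in almost the same direction from a base point, and then move the base point one unit in that direction. At distance $t$, such a step costs $1/t$ for Connes' operator and about $1/w(t)$ for $D_w$.

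\medskip

Positive answers to Rieffel's question are known for $\Z^d$ \cite{Rieffel02}, for word lengths on hyperbolic groups \cite{OR05}, and for lengths of bounded doubling \cite{CR17}. Austad \cite{Austad26} treated weakly geodesic hyperbolic lengths, which covers the Riemannian length on uniform lattices of rank one. Antonescu and Christensen \cite{AC04} showed that under rapid decay, a commutator of high enough order defines a quantum metric. Theorem \ref{iterated-thm} shows that their conclusion fails for the Killing length of every non-uniform lattice.

On the negative side, Klisse \cite{Klisse26} found the first word lengths which are not metric, on $(\Z/2\Z)\wr\mathbb F_d$. As he does, we test on averages over an Abelian subgroup, but the commutator estimates are different and our conclusion is infinite diameter. Austad and Kyed \cite{AK26} give further examples, both positive and negative. Averages over nested scales are used against a logarithmic Laplacian, in the setting of Cuntz--Krieger algebras, in \cite[Appendix C]{CK26}. We know of no earlier published result on the metric property of these triples for non-uniform lattices.

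Twisted spectral triples were introduced by Connes and Moscovici \cite{CM08}, with an automorphism as the twist. From \cite[Section 2.3]{Latremoliere26} we take the device of cancelling an unwanted term $B$ in the commutator with a weighted operator $D$ by adding $BD^{-1}$ to a linear twist. Lemma \ref{local-lemma} is a standard localization argument. It is close to the operator norm localization of \cite{CTWY08} and to the off-diagonal cutoffs of \cite{OR05,Austad26}.

\medskip

The paper has two parts. Section \ref{untwisted-sec} concerns ordinary commutators and contains the first two results. Section \ref{twisted-sec} builds the twisted triples, determines when they are metric, and ends with examples and with the cases we leave open.

\section{Spectral Triples for Non-Uniform Lattices}\label{untwisted-sec}

The inequalities $s_k(gh)\leq s_k(g)\|h\|$ and $s_k(hg)\leq\|h\|s_k(g)$ give, for all $g,h\in\SL_n(\R)$,
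\begin{equation}\label{alpha-eq}
|\alpha_k(gh)-\alpha_k(g)|\leq r(h),\qquad|\alpha_k(hg)-\alpha_k(g)|\leq r(h).
\end{equation}
The function $r$ is proper and subadditive, satisfies $r(g^{-1})=r(g)$, and vanishes exactly on $\SO(n)$.

\subsection{Unipotent orbits}

Let $u\neq1$ be unipotent and write $u^t\coloneqq\exp(t\log u)$. The entries of $u^t$ are polynomials in $t$, so there is $C_0\geq1$ with
\begin{equation}\label{unipotent-eq}
r(u^m)\leq C_0\log|m|\qquad(m\in\Z,\ |m|\geq2).
\end{equation}
If $u$ lies in a semialgebraic group $G$, then so does every $u^t$, since a semialgebraic subgroup of $\R$ containing $\Z$ contains a half-line.

Suppose $u\in\Gamma$. For a function $b:\{2,3,\dots\}\to(0,\infty)$, put
\begin{equation}\label{test-eq}
a_{b,N}\coloneqq\sum_{2\leq|m|\leq N}b(|m|)\,u^m\in\C\Gamma .
\end{equation}
This element is self-adjoint, has trace zero, and is supported in the ball of radius $C_0\log N$. Since $u$ has infinite order, it generates a copy of $C^\ast(\Z)$. Extend the trivial character of this copy to a state $\varphi_u$ of $C_r^\ast(\Gamma)$. Then
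\begin{equation}\label{test-norm-eq}
\|a_{b,N}\|=\varphi_u(a_{b,N})=2\sum_{m=2}^Nb(m).
\end{equation}
The commutator of $a_{b,N}$ with a multiplication operator is a direct sum over the orbits $\{u^i\gamma:i\in\Z\}$. We will bound each summand by replacing its matrix entries with their norms.

For a function $\varphi$ from $\Z$ to a normed space and a finite interval $I\subseteq\Z$, let $\Var_I\varphi$ be the sum of $\|\varphi(i+1)-\varphi(i)\|$ over all $i$ with $i,i+1\in I$.

\begin{lemma}\label{variation-lemma}
Let $G$ be a semialgebraic group containing $u$, and let $F:G\to M_q(\C)$ be definable in an o-minimal expansion of the real field. There is $C$ such that for all $h\in G$ and all finite intervals $I\subseteq\Z$,
\[
\Var_I\bigl(i\mapsto F(u^ih)\bigr)\leq C\max_{i,j\in I}\|F(u^ih)-F(u^jh)\| .
\]
\end{lemma}

\begin{proof}
Taking coordinates, we may assume that $F$ is real valued. Let $E_h$ be the set of $t\in\R$ having no neighborhood on which $t\mapsto F(u^th)$ is constant, strictly increasing or strictly decreasing. The sets $E_h$ form a definable family. Each is finite by the monotonicity theorem, so $|E_h|\leq M$ for some $M$ independent of $h$, by uniform finiteness; both facts are in \cite[Chapter 3]{vdD98}. The function is monotone on each component of $\R\setminus E_h$. Hence $I$ splits into at most $2M+1$ consecutive blocks on which it is monotone. Adding the variations on the blocks and the jumps between them, we can take $C=4M+1$.
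\end{proof}

\subsection{Two kernel estimates}

Write $\langle\eta\rangle_J$ for the average of $\eta$ over $J$. We use the dyadic Carleson embedding theorem (see \cite{NT96}): if numbers $\mu_J\geq0$, indexed by the dyadic intervals of $\Z$, satisfy $\sum_{J\subseteq I}\mu_J\leq M|I|$ for all dyadic $I$, then $\sum_J\mu_J|\langle\eta\rangle_J|^2\leq4M\|\eta\|_2^2$.

\begin{lemma}\label{carleson-lemma}
Let $\omega$ be either the constant function $1$ or the logarithm. Suppose that $\Var_I\varphi\leq M\omega(|I|)$ for all finite intervals with $|I|\geq2$. Then the matrix
\[
K(i,j)\coloneqq\frac{\|\varphi(i)-\varphi(j)\|}{|i-j|\,\omega(|i-j|)}\quad\text{if }|i-j|\geq2,\qquad K(i,j)\coloneqq0\quad\text{otherwise},
\]
has norm at most $CM$ on $\ell^2(\Z)$, where $C$ is absolute.
\end{lemma}

\begin{proof}
As $K$ is symmetric and nonnegative, it suffices to bound $\langle K\xi,\xi\rangle$ for $\xi\geq0$ of finite support. For a dyadic interval $J$ with $|J|\geq2$, let $J^\ast$ be the union of $J$ and the next two dyadic intervals of the same size, and let
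\[
\mu_J\coloneqq\frac{|J|\Var_{J^\ast}\varphi}{\omega(|J|)} .
\]
Put $\mu_J=0$ for singletons. If $i\in J$ and $|J|\leq j-i<2|J|$, then $i,j\in J^\ast$. Therefore
\[
\langle K\xi,\xi\rangle\leq2\sum_{|J|\geq2}\frac{\Var_{J^\ast}\varphi}{|J|\,\omega(|J|)}\Bigl(\sum_{i\in J^\ast}\xi(i)\Bigr)^2\leq18\sum_J\mu_J\langle\mathcal M\xi\rangle_J^2 ,
\]
where $\mathcal M$ is the uncentered Hardy--Littlewood maximal operator.

Let $I$ be dyadic with $|I|=2^l\geq2$. For fixed $p$, the intervals $J^\ast$ with $J\subseteq I$ and $|J|=2^p$ lie in $I^\ast$ and cover each point at most three times. So
\[
\sum_{J\subseteq I}\mu_J\leq3M\omega(3\cdot2^l)\sum_{p=1}^l\frac{2^p}{\omega(2^p)}\leq CM2^l .
\]
The Carleson embedding theorem and the boundedness of $\mathcal M$ on $\ell^2(\Z)$ give the result.
\end{proof}

\begin{lemma}\label{schur-lemma}
Let $p\geq1$, $z\in\C$ and $q_z(t)\coloneqq1+|t-z|$. The matrix
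\[
K(i,j)\coloneqq\frac{|\log q_z(i)-\log q_z(j)|^p}{|i-j|}\quad(i\neq j),\qquad K(i,i)\coloneqq0,
\]
is bounded on $\ell^2(\Z)$ by a constant depending only on $p$.
\end{lemma}

\begin{proof}
Write $q=q_z$, a $1$-Lipschitz function. By the Schur test, it is enough to show that $\sum_jK(i,j)q(j)^{-1/2}\leq Cq(i)^{-1/2}$.

There are at most $q(i)$ indices $j$ with $0<|i-j|\leq q(i)/2$. For these, $q(j)\geq q(i)/2$ and $|\log q(i)-\log q(j)|\leq2|i-j|/q(i)\leq1$, so $K(i,j)\leq2/q(i)$. They contribute at most $2\sqrt2\,q(i)^{-1/2}$.

For the other $j$, let $Q$ and $Q'$ be the larger and the smaller of $q(i),q(j)$. Then $|i-j|\geq Q/3$, so $K(i,j)\leq CQ^{-1}(Q/Q')^{1/4}$. These $j$ contribute at most
\[
Cq(i)^{-3/4}\sum_{q(j)\leq q(i)}q(j)^{-3/4}+Cq(i)^{-1/4}\sum_{q(j)>q(i)}q(j)^{-5/4}\leq Cq(i)^{-1/2},
\]
because $|\{j:q(j)\leq s\}|\leq2s$ for all $s\geq1$.
\end{proof}

\subsection{Infinite diameter}

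\begin{theorem}\label{tame-thm}
Let $G\subseteq\SL_n(\R)$ be a semialgebraic group, let $\Gamma\subseteq G$ be a discrete subgroup containing a unipotent element $u\neq1$, and let $F$ be a tame function on $G$. Then $\mk_{\Lip_F}(\tau,\varphi_u)=\infty$, and $\rad_R(\Lip_F)\geq c\log R$ for all large $R$.
\end{theorem}

\begin{proof}
By Lemma \ref{variation-lemma}, Definition \ref{tame-def} and \eqref{unipotent-eq}, the variation of $i\mapsto F(u^ih)$ on an interval $I$ with $|I|\geq2$ is at most $C\log|I|$, uniformly in $h\in G$. Take $b(m)=1/(m\log m)$ in \eqref{test-eq}. On the orbit of $\gamma$, the nonzero entries of $[F^h,a_{b,N}\otimes1]$ have norm
\[
\frac{\|F(u^i\gamma h)-F(u^j\gamma h)\|}{|i-j|\log|i-j|},\qquad2\leq|i-j|\leq N .
\]
Lemma \ref{carleson-lemma} gives $\Lip_F(a_{b,N})\leq C$ for all $N$. By \eqref{test-norm-eq}, $\|a_{b,N}\|=\varphi_u(a_{b,N})\geq\log\log N$ for large $N$. This proves the first claim, and the choice $N=\lfloor e^{R/C_0}\rfloor$ proves the second.
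\end{proof}

For length functions the divergence is faster, and it persists at every order.

\begin{theorem}\label{iterated-thm}
Let $\Gamma\subseteq\SL_n(\R)$ be discrete and contain a unipotent element $u\neq1$. Fix a norm $|\cdot|$ on $\{x\in\R^n:\sum x_i=0\}$, and let $\ell(g)\coloneqq|(\log s_1(g),\dots,\log s_n(g))|$. For every integer $p\geq1$, the seminorm $\Lip^p_\ell(a)\coloneqq\|\ad_\ell^p(a)\|$ on $\C\Gamma$ satisfies $\rad_R(\Lip_\ell^p)\geq cR$ for all large $R$.
\end{theorem}

\begin{proof}
Fix $\gamma\in\Gamma$; no constant below depends on it. For $1\leq k<n$, let $P_k(t)$ be the square of the Hilbert--Schmidt norm of $\Lambda^k(u^t\gamma)$. It is a positive polynomial whose degree is at most some $d=d(n)$. Differentiating the one-parameter group $\Lambda^ku^t$ gives $|P_k'|\leq CP_k$. Factoring $P_k$ over its complex roots $z$, we get
\[
\log P_k(t)=\mathrm{const}+\sum_z\log q_z(t)+E_k(t),\qquad E_k(t)\coloneqq\sum_z\log\frac{|t-z|}{1+|t-z|}.
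\]
So $E_k$ is $(C+d)$-Lipschitz on $\R$. Also $|E_k(t)|\leq d\log2$ whenever $|t-z|\geq1$ for all roots, and this holds outside a set of measure at most $2d$. Hence $|E_k|\leq C$ everywhere. The summands of $E_k$ are nonpositive, so each is bounded by $C$, and each is monotone on either side of $\operatorname{Re}z$. The total variation of $E_k$ is therefore at most $C$.

The function $\log\|\Lambda^kg\|-\log\|\Lambda^kg\|_{\mathrm{HS}}$ is bounded and definable. By Lemma \ref{variation-lemma}, it has total variation at most $C$ along $i\mapsto u^i\gamma$. Since $\|\Lambda^kg\|=s_1(g)\cdots s_k(g)$, we conclude that
\[
|\ell(u^i\gamma)-\ell(u^j\gamma)|\leq C\sum_z|\log q_z(i)-\log q_z(j)|+C\|B(i)-B(j)\| ,
\]
where $z$ runs over at most $nd$ roots and $B$ is a vector-valued function of total variation at most $C$. In particular $\|B(i)-B(j)\|^p\leq C\|B(i)-B(j)\|$.

Take $b(m)=1/m$. Raising the last display to the power $p$ and applying Lemma \ref{schur-lemma}, and Lemma \ref{carleson-lemma} with $\omega=1$, we obtain $\Lip_\ell^p(a_{b,N})\leq C$. As $\|a_{b,N}\|\geq\log N$ for large $N$, the choice $N=\lfloor e^{R/C_0}\rfloor$ finishes the proof.
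\end{proof}

\subsection{Localization of operator norms}

The next lemma is the only analytic input in our upper bounds, here and in Section \ref{twisted-sec}.

\begin{lemma}\label{local-lemma}
Let $A$ be a finite set, $T$ an operator on $\ell^2(A)$, and $\varphi_1,\dots,\varphi_m$ real functions on $A$. Let $t>0$ and $p\in\{1,2\}$. There is a subset $B\subseteq A$, on which each $\varphi_i$ has oscillation at most $t$, such that
\[
\|T\|\leq\|T_B\|+\frac C{t^p}\sum_{i=1}^m\|\ad_{\varphi_i}^p(T)\| ,
\]
where $C$ is absolute.
\end{lemma}

\begin{proof}
Compression commutes with $\ad_{\varphi_i}$ and does not increase norms, so by induction we may assume $m=1$. After rescaling, $t=1$. Fix a smooth real function $\chi$ supported in $[-\frac12,\frac12]$ with $\int\chi^2=1$. Let $Q_s\coloneqq\chi(\varphi-s)$, let $B_s$ be its support, and set $T'\coloneqq\int_\R Q_sTQ_s\,ds$. Since $\int\|Q_s\xi\|^2ds=\|\xi\|^2$, the Cauchy--Schwarz inequality gives $\|T'\|\leq\max_s\|T_{B_s}\|$.

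By Plancherel's formula, $\int\chi(x-s)\chi(y-s)\,ds=\int e^{i\theta(x-y)}\nu(\theta)\,d\theta$, where $\nu=|\widehat\chi|^2/2\pi$ is an even, rapidly decreasing probability density. Thus
\[
T'=\int_\R e^{i\theta\varphi}Te^{-i\theta\varphi}\,\nu(\theta)\,d\theta .
\]
The operator $e^{i\theta\varphi}Te^{-i\theta\varphi}$ differs from $T$ by at most $|\theta|\,\|\ad_\varphi T\|$, and from $T+i\theta\ad_\varphi T$ by at most $\theta^2\|\ad_\varphi^2T\|/2$. As $\int\theta\,\nu(\theta)\,d\theta=0$, we get $\|T-T'\|\leq C\|\ad_\varphi^pT\|$ for $p=1,2$.
\end{proof}

\subsection{The rate of divergence for Connes' operator}

Let $X$ be a Hadamard manifold, $\Gamma$ a discrete group of isometries of $X$, and $o\in X$. Put $\ell(\gamma)\coloneqq d(o,\gamma o)$; in this subsection balls are taken with respect to $\ell$. The group acts on forms by $\pi(\gamma)=(\gamma^{-1})^\ast$ and commutes with $d+d^\ast$. So the seminorm of \eqref{witten-eq} is $\Lip_X(a)=\|[\mathsf c(V),\pi(a)]\|$. Let $\log_x$ be the inverse of $\exp_x$, which is $1$-Lipschitz, and put
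\[
v_x(\gamma)\coloneqq\log_x(\gamma^{-1}o)\in T_xX .
\]

\begin{lemma}\label{fiber-lemma}
For $a\in\C\Gamma$ we have $\Lip_X(a)=\sup_{x\in X}\|[\mathsf c(v_x),a\otimes1]\|$. Moreover, $\|[\langle v_x,e\rangle,a]\|\leq\Lip_X(a)$ for all $x\in X$ and all unit vectors $e\in T_xX$.
\end{lemma}

\begin{proof}
The action is proper, and free outside a null set. Let $\Omega$ be a Borel fundamental domain. The map $\eta\mapsto((\gamma^\ast\eta)(x))_{\gamma\in\Gamma,x\in\Omega}$ is a unitary onto the direct integral over $\Omega$ of the spaces $\ell^2(\Gamma)\otimes\Lambda_\C^\ast T_x^\ast X$. It carries $\pi(a)$ to $a\otimes1$. Since $\gamma^\ast V$ is the gradient of $\frac12d(\gamma^{-1}o,\cdot)^2$, it carries $\mathsf c(V)$ to the field $-\mathsf c(v_x)$. So $\Lip_X(a)$ is the essential supremum over $\Omega$ of $\|[\mathsf c(v_x),a\otimes1]\|$. This function of $x$ is $\Gamma$-invariant, because $a$ commutes with right translations. It is lower semicontinuous, being a supremum of norms of finite compressions. The first claim follows. The second follows from $2\langle v,e\rangle=\mathsf c(v)\mathsf c(e)+\mathsf c(e)\mathsf c(v)$.
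\end{proof}

\begin{proposition}\label{log-prop}
Assume that the sectional curvature of $X$ is bounded below and that $o$ has trivial stabilizer in $\Gamma$. If $R\geq2$ and $a\in\C\Gamma$ is supported in the ball of radius $R$, then
\[
\|a-\tau(a)\|\leq C\log(R)\,\Lip_X(a).
\]
\end{proposition}

\begin{proof}
We may assume $\tau(a)=0$ and $\Lip_X(a)\leq1$. Let $N(t)$ be the supremum of $\|a_A\|$ over the finite sets $A\subseteq\Gamma$ such that $A^{-1}o$ lies in a closed ball of radius $t$, with arbitrary center in $X$. Then $\|a\|=\sup_tN(t)$. We claim that
\begin{equation}\label{descent-eq}
N(t)\leq N(t-\tfrac12)+C\min\Bigl\{\frac1t,\frac R{t^2}\Bigr\}\qquad(t\geq2).
\end{equation}

Let $A^{-1}o$ lie in the ball of radius $t$ about $x$, and let $\varphi_i$ be the coordinates of $v_x$ in an orthonormal basis. By Lemma \ref{fiber-lemma}, $\|\ad_{\varphi_i}a_A\|\leq1$. If $\widehat a(\gamma\gamma'^{-1})\neq0$, then $|\varphi_i(\gamma)-\varphi_i(\gamma')|\leq\ell(\gamma\gamma'^{-1})\leq R$. Hence $\theta\mapsto e^{i\theta\varphi_i}(\ad_{\varphi_i}a_A)e^{-i\theta\varphi_i}$ is a trigonometric sum with frequencies in $[-R,R]$. Bernstein's inequality, applied to its matrix coefficients, gives $\|\ad_{\varphi_i}^2a_A\|\leq R$.

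By the Rauch comparison theorem, there is $K\geq1$ such that every $\exp_x$ is $K$-Lipschitz on the unit ball. Lemma \ref{local-lemma}, with the better of the two values of $p$, gives $B\subseteq A$ such that $v_x(B)$ has diameter at most $t/(8K)$ and
\[
\|a_A\|\leq\|a_B\|+C\min\{1/t,R/t^2\}.
\]
It remains to see that $B^{-1}o$ lies in a ball of radius $t-\frac12$. This is clear if $|v|\leq t-\frac12$ on $v_x(B)$. Otherwise pick $v_0\in v_x(B)$ with $|v_0|>t-\frac12$. Every $v\in v_x(B)$ then satisfies $|v|\geq1$ and
\[
\Bigl|\frac v{|v|}-\frac{v_0}{|v_0|}\Bigr|\leq\frac{2|v-v_0|}{|v_0|}\leq\frac1{2K}.
\]
For $x'\coloneqq\exp_x(v_0/|v_0|)$ we obtain $d(x',\exp_xv)\leq\frac12+|v|-1\leq t-\frac12$. This proves \eqref{descent-eq}.

Summing \eqref{descent-eq} over $t=\frac52,3,\frac72,\dots$ gives $\|a\|\leq N(2)+C\log R$. Finally, $N(2)\leq\sum_{0<\ell(\gamma)\leq4}|\widehat a(\gamma)|$. The $(\gamma,1)$ entry of $[\mathsf c(v_o),a\otimes1]$ has norm $\ell(\gamma)|\widehat a(\gamma)|$, so this finite sum is at most $C$.
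\end{proof}

\begin{theorem}\label{rate-thm}
Let $G$ be a connected semisimple Lie group with trivial center and no compact factor, let $X$ be its symmetric space with any invariant Riemannian metric, and let $o\in X$. Let $\Gamma$ be a non-uniform lattice in $G$. Then the state space of $C^\ast_r(\Gamma)$ has infinite diameter, both for the length $\ell(\gamma)=d(o,\gamma o)$ and for the operator $D_X$. If $o$ has trivial stabilizer in $\Gamma$, then for all large $R$,
\[
c\log R\leq\rad_R(\Lip_X)\leq C\log R .
\]
\end{theorem}

\begin{proof}
Identify $G$ with its adjoint image, using a basis of its Lie algebra which is orthonormal for the inner product given by the Cartan involution at $o$. Then $G\subseteq\SL_n(\R)$ is the identity component of a real algebraic group, so it is semialgebraic. The stabilizer of $o$ is $G\cap\SO(n)$, and $T_oX$ is identified with a space of symmetric matrices. The Cartan decomposition gives
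\[
\log_o(g^{-1}o)=-\tfrac12\log(g^{\mathsf T}g).
\]
In particular $d(o,go)$ and $r(g)$ are within constant factors of each other, so the choice between the two kinds of balls does not matter. The functions
\[
F_1(g)\coloneqq|\log_o(g^{-1}o)|=d(o,go),\qquad F_2(g)\coloneqq\mathsf c(\log_o(g^{-1}o))
\]
are definable in the real exponential field. They are tame, since
\[
\|F_j(gx)-F_j(x)\|\leq d(x^{-1}g^{-1}o,x^{-1}o)=d(o,go).
\]
We have $\|[\ell,a]\|\leq\Lip_{F_1}(a)$. For $h\in G$, the differential of $h^{-1}$ carries $v_{ho}(\gamma)$ to $\log_o((\gamma h)^{-1}o)$, so $\Lip_X=\Lip_{F_2}$ by Lemma \ref{fiber-lemma}.

By the theorem of Kazhdan and Margulis \cite{KM68}, a non-uniform lattice in $G$ contains a nontrivial unipotent element. Theorem \ref{tame-thm} now gives the infinite diameters and the lower bound. The upper bound is Proposition \ref{log-prop}.
\end{proof}

\section{Twisted Spectral Triples for Discrete Linear Groups}\label{twisted-sec}

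Throughout this section, $\Gamma$ is a discrete subgroup of $\SL_n(\R)$ with $\Gamma\cap\SO(n)=\{1\}$, and the index $k$ runs over $\{1,\dots,n-1\}$.

\subsection{Weights and flags}

\begin{definition}\label{weight-def}
A weight $w:[0,\infty)\to[0,\infty)$ is \emph{admissible} if it is convex and $C^1$, with $w(0)=0$ and $1\leq w'\leq1+w$. It is \emph{doubling} if moreover $w(2t)\leq Cw(t)$ for all $t$.
\end{definition}

An admissible weight satisfies
\begin{equation}\label{weight-eq}
t\leq w(t)\leq e^t-1,\qquad1+w(t+s)\leq e^s(1+w(t))\qquad(s,t\geq0).
\end{equation}
We fix one and write $w_k\coloneqq w\circ\alpha_k$.

If $\alpha_k(g)>0$, let $\Pi_k(g)$ be the spectral projection of $g^{\mathsf T}g$ for its $k$ largest eigenvalues, and let $S_k(g)\coloneqq2\Pi_k(g)-1$. If $\alpha_k(g)=0$, let $S_k(g)\coloneqq0$. The functions $S_k$ are semialgebraic, and their values at a given $g$ commute with each other.

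Left translations barely move these flags. This is well known (see \cite[Appendix A]{BPS19}), and we include the short proof.

\begin{lemma}\label{flag-lemma}
For all $g,h\in\SL_n(\R)$, we have $\|S_k(hg)-S_k(g)\|\leq2e^{r(h)-\alpha_k(g)}$.
\end{lemma}

\begin{proof}
We may assume $\alpha_k(g)>r(h)$, so that $\alpha_k(hg)>0$ by \eqref{alpha-eq}. For a unit vector $v\in\ker\Pi_k(g)$,
\[
\|h^{-1}\|^{-1}s_k(g)\,\|\Pi_k(hg)v\|\leq s_k(hg)\|\Pi_k(hg)v\|\leq\|hgv\|\leq\|h\|\,s_{k+1}(g).
\]
Thus $\|\Pi_k(hg)(1-\Pi_k(g))\|\leq e^{r(h)-\alpha_k(g)}$. For orthogonal projections of the same finite rank, this norm equals $\|\Pi_k(hg)-\Pi_k(g)\|$.
\end{proof}

On the other hand, a right translation chosen along the flag shortens $g$. For an orthogonal projection $P$ of rank $k$, put $h_P\coloneqq e^{k/n}\exp(-P)$. Then $h_P\in\SL_n(\R)$ and $r(h_P)=1$.

\begin{lemma}\label{step-lemma}
If $\alpha_k(g)\geq1$ and $\|\Pi_k(g)-P\|\leq\frac1{16}$, then $r(gh_P)\leq r(g)-\frac34$.
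\end{lemma}

\begin{proof}
Let $\Pi=\Pi_k(g)$. Up to the factor $e^{k/n}$, the singular values of $gh_\Pi$ are
\[
s_1(g)/e,\ \dots,\ s_k(g)/e,\ s_{k+1}(g),\ \dots,\ s_n(g).
\]
This list is in decreasing order because $\alpha_k(g)\geq1$. So $r(gh_\Pi)=r(g)-1$. Next, $\exp(-P)-\exp(-\Pi)=(1-e^{-1})(\Pi-P)$, whence $\|h_\Pi^{-1}h_P\|\leq1+(e-1)/16\leq9/8$. The inverse obeys the same bound. Therefore $r(h_\Pi^{-1}h_P)\leq\frac14$, and subadditivity of $r$ gives the claim.
\end{proof}

\subsection{The Dirac operator}

Choose a maximal family of cosets $\Gamma y$ in $\SL_n(\R)$, containing $\Gamma$, such that $r(x^{-1}y)>\frac18$ whenever $x$ and $y$ belong to different members. Let $Y$ be its union. By maximality,
\begin{equation}\label{net-eq}
\text{for each }g\in\SL_n(\R)\text{ there is }y\in Y\text{ with }r(g^{-1}y)\leq\tfrac18 .
\end{equation}
Let $c_0,c_1,\dots,c_{n-1},c_1',\dots,c_{n-1}'$ be anticommuting self-adjoint unitaries on some $\C^q$, and let
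\[
\Hil\coloneqq\ell^2(Y)\otimes\C^n\otimes\C^q .
\]
Left translation on $Y$ is a multiple of the regular representation, so $C^\ast_r(\Gamma)$ acts faithfully on $\Hil$. The matrix of $a$ is $a(x,y)=\widehat a(xy^{-1})$ if $xy^{-1}\in\Gamma$, and $0$ otherwise. Let $D_w$ be multiplication, on its maximal domain, by the self-adjoint matrices
\[
D_w(y)\coloneqq c_0+\sum_k\alpha_k(y)c_k+\sum_kw_k(y)S_k(y)c_k' ,
\]
where $S_k(y)$ acts on $\C^n$.

\begin{proposition}\label{resolvent-prop}
The operator $D_w$ is self-adjoint and has a compact inverse. If $w(t)=e^t-1$, then $|D_w|^{-p}$ is of trace class for some $p<\infty$.
\end{proposition}

\begin{proof}
The Clifford relations give
\begin{equation}\label{square-eq}
D_w(y)^2=1+\sum_k\alpha_k(y)^2+\sum_kw_k(y)^2\geq1+w\bigl(r(y)/n\bigr)^2 .
\end{equation}
Let $G_R\coloneqq\{g:r(g)\leq R\}$. It suffices to show that $|Y\cap G_R|\leq Ce^{CR}$. The Haar measure of $G_R$ is at most $Ce^{CR}$. The sets $yG_{1/16}$ are disjoint for $y\in Y$ in different cosets, so at most $Ce^{CR}$ cosets meet $G_R$. Each of them meets $G_R$ in at most $|\Gamma\cap G_{2R}|$ points. This number is at most $Ce^{CR}$ because $\Gamma$ is discrete.
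\end{proof}

\subsection{The twist}

For $a\in C_r^\ast(\Gamma)$, define two matrices indexed by $Y\times Y$:
\begin{align*}
\delta(a)(x,y)&\coloneqq a(x,y)\sum_k\Bigl(\bigl(\alpha_k(x)-\alpha_k(y)\bigr)c_k+w_k(x)\bigl(S_k(x)-S_k(y)\bigr)c_k'\Bigr),\\
\beta(a)(x,y)&\coloneqq a(x,y)\sum_k\bigl(w_k(x)-w_k(y)\bigr)S_k(y)c_k'\,D_w(y)^{-1}.
\end{align*}
Expanding $D_w(x)-D_w(y)$, we find
\begin{equation}\label{twist-eq}
D_w(x)a(x,y)=\delta(a)(x,y)+\bigl(a(x,y)+\beta(a)(x,y)\bigr)D_w(y).
\end{equation}
Let $\A_w$ be the space of those $a\in C_r^\ast(\Gamma)$ for which $\delta(a)$ and $\beta(a)$ are matrices of bounded operators. For $a\in\A_w$ and $\kappa>0$, set
\[
\rho_w(a)\coloneqq a+\beta(a),\qquad\Lip_{w,\kappa}(a)\coloneqq\max\{\|\delta(a)\|,\kappa\|\beta(a)\|\}.
\]

\begin{proposition}\label{triple-prop}
We have $\C\Gamma\subseteq\A_w$, and $(C_r^\ast(\Gamma),\Hil,D_w,\rho_w)$ is a twisted spectral triple with $[D_w,a]_{\rho_w}=\delta(a)$. It satisfies conditions \textup{(2)} and \textup{(3)} of Definition \ref{twisted-def}.
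\end{proposition}

\begin{proof}
Let $\gamma\in\Gamma$ and $x=\gamma y$. Then $|\alpha_k(x)-\alpha_k(y)|\leq r(\gamma)$. By Lemma \ref{flag-lemma} and \eqref{weight-eq},
\[
w_k(x)\|S_k(x)-S_k(y)\|\leq2e^{r(\gamma)},\qquad|w_k(x)-w_k(y)|\leq e^{r(\gamma)}(1+w_k(y)).
\]
By \eqref{square-eq},
\begin{equation}\label{inverse-eq}
\|D_w(y)^{-1}\|\leq\frac2{1+w_k(y)} .
\end{equation}
So $\delta(\gamma)$ and $\beta(\gamma)$ are translations multiplied by bounded functions. Hence $\C\Gamma\subseteq\A_w$.

Let $a\in\A_w$ and let $\xi\in\Hil$ have finite support. By \eqref{twist-eq}, $a\xi\in\dom D_w$ and $D_wa\xi=\delta(a)\xi+\rho_w(a)D_w\xi$. Such vectors form a core for the closed operator $D_w$, so the same holds for all $\xi\in\dom D_w$.

Let $a_j\to a$ be a net as in condition (2). The entries of $\delta(a_j)$ and $\beta(a_j)$ converge to those of $\delta(a)$ and $\beta(a)$. The finite compressions of $\delta(a)$ are thus uniformly bounded, and $\beta(a)$ is the matrix of $T-a$. So $a\in\A_w$ and $\rho_w(a)=T$. Finally $\delta(1)=\beta(1)=0$.
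\end{proof}

\subsection{The Monge--Kantorovich metric}

Taking anticommutators of $\delta(a)$ with $c_k$ and $c_k'$ gives
\begin{equation}\label{extract-eq}
\|[\alpha_k,a]\|\leq\|\delta(a)\|,\qquad\|w_k[S_k,a]\|\leq\|\delta(a)\|\qquad(a\in\A_w).
\end{equation}
From these two bounds we deduce that the norm of $a$ is controlled, up to a small error, by finitely many Fourier coefficients.

\begin{proposition}\label{main-prop}
There is $C$, depending only on $n$, such that for all $a\in\A_w$ and $T\geq8n$,
\[
\|a\|\leq\sum_{r(\gamma)\leq2T}|\widehat a(\gamma)|+C\|\delta(a)\|\Bigl(\frac1T+\int_{T/(4n)}^\infty\frac{dt}{w(t)}\Bigr),
\]
provided the integral converges.
\end{proposition}

\begin{proof}
We may assume $\|\delta(a)\|\leq1$. Consider pairs $(A,y)$ with $A\subseteq\Gamma$ finite and $y\in Y$. We identify $\ell^2(Ay)$ with $\ell^2(A)$, so that the compression of $a$ to $\ell^2(Ay)$ is $a_A$, whatever $y$ is. Define
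\begin{align*}
N(t)&\coloneqq\sup\{\|a_A\|:\ r\leq t\text{ on }Ay\},\\
N_k(t,s)&\coloneqq\sup\{\|a_A\|:\ r\leq t\text{ and }\alpha_k\geq s\text{ on }Ay\},
\end{align*}
the suprema being over all such pairs. Then $N$ is nondecreasing, $\sup_tN(t)=\|a\|$, and $N_k(t,s)\leq N(t)$.

\emph{Step 1: finding a large gap.} We claim that
\begin{equation}\label{radial-eq}
N(t)\leq\max\Bigl\{N\Bigl(\frac{3t}4\Bigr),\ \max_kN_k\Bigl(t,\frac t{2n}\Bigr)\Bigr\}+\frac Ct .
\end{equation}
Suppose $r\leq t$ on $Ay$. By \eqref{extract-eq} and Lemma \ref{local-lemma}, there is $B\subseteq A$ with $\|a_A\|\leq\|a_B\|+C/t$ such that every $\alpha_k$ has oscillation at most $t/(4n)$ on $By$. If $r>3t/4$ at some point of $By$, then some $\alpha_k$ exceeds $3t/(4n)$ there, and so $\alpha_k\geq t/(2n)$ on all of $By$. This proves \eqref{radial-eq}.

\emph{Step 2: moving the base point.} We claim that for $s\geq1$,
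\begin{equation}\label{angular-eq}
N_k(t,s)\leq N_k\bigl(t-\tfrac12,s-2\bigr)+\frac C{w(s)} .
\end{equation}
Suppose $r\leq t$ and $\alpha_k\geq s$ on $Ay$. Then $w_k\geq w(s)$ on $Ay$. By \eqref{extract-eq}, each of the $n^2$ entries $\varphi$ of the function $\gamma\mapsto S_k(\gamma y)$ satisfies $\|[\varphi,a_A]\|\leq1/w(s)$. Lemma \ref{local-lemma} gives $B\subseteq A$, which we may assume nonempty, such that $\|a_A\|\leq\|a_B\|+C/w(s)$ and all these entries have oscillation at most $1/(8n)$ on $B$. Let $P$ be any value of $\Pi_k$ on $By$. Then $\|\Pi_k-P\|\leq\frac1{16}$ on $By$.

By \eqref{net-eq}, choose $y'\in Y$ with $r((yh_P)^{-1}y')\leq\frac18$. For $\gamma\in B$, Lemma \ref{step-lemma} and \eqref{alpha-eq} give
\[
r(\gamma y')\leq r(\gamma yh_P)+\tfrac18\leq t-\tfrac12,\qquad\alpha_k(\gamma y')\geq s-1-\tfrac18 .
\]
So $\|a_B\|\leq N_k(t-\frac12,s-2)$, which proves \eqref{angular-eq}.

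\emph{Step 3: summation.} Let $t\geq8n$ and $m\coloneqq\lfloor t/(8n)\rfloor\geq t/(16n)$. Apply \eqref{angular-eq} $m$ times, starting from $(t,t/(2n))$. The second argument stays at least $t/(4n)\geq1$. The first ends at $t-m/2\leq\theta t$, where $\theta\coloneqq1-1/(32n)\geq\frac34$. Together with \eqref{radial-eq}, this yields
\[
N(t)\leq N(\theta t)+\frac Ct+\frac{Ct}{w(t/(4n))}\leq N(\theta t)+\frac Ct+C\int_{\theta t}^t\frac{ds}{w(s/(4n))} .
\]
Summing over $t=\theta^{-j}T$ for $j\geq1$, we get
\[
\|a\|\leq N(T)+\frac CT+C\int_{T/(4n)}^\infty\frac{ds}{w(s)} .
\]
If $r\leq T$ on $Ay$, then $r(\gamma\gamma'^{-1})\leq2T$ for $\gamma,\gamma'\in A$. Hence $N(T)\leq\sum_{r(\gamma)\leq2T}|\widehat a(\gamma)|$.
\end{proof}

The integral cannot be dispensed with.

\begin{proposition}\label{sharp-prop}
Suppose that $\Gamma$ contains a unipotent element $u\neq1$, that $w$ is doubling, and that \eqref{dini-eq} fails. Then $\mk_{\Lip_{w,\kappa}}(\tau,\varphi_u)=\infty$ for all $\kappa>0$.
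\end{proposition}

\begin{proof}
Take $b(m)=1/(m\,w(\log m))$ in \eqref{test-eq}. By the integral test, $\varphi_u(a_{b,N})\to\infty$. We show that $\delta(a_{b,N})$ and $\beta(a_{b,N})$ are bounded uniformly in $N$. Fix $k$ and an orbit $\{u^iy\}$ in $Y$, and write $\alpha(i)=\alpha_k(u^iy)$ and $S(i)=S_k(u^iy)$. By Lemma \ref{variation-lemma}, \eqref{alpha-eq} and \eqref{unipotent-eq}, we have $\Var_I\alpha\leq C\log|I|$ and $\Var_IS\leq C$ for $|I|\geq2$, uniformly in $y$. For $m=|i-j|\geq2$, put $\Delta\coloneqq|\alpha(i)-\alpha(j)|\leq C_0\log m$. By Lemma \ref{carleson-lemma}, the matrix
\[
K(i,j)\coloneqq\frac\Delta{m\log m}+\frac{\|S(i)-S(j)\|}m+\frac1{m^2}\qquad(m\geq2)
\]
is bounded uniformly in $y$. In view of \eqref{inverse-eq}, it suffices to bound each of
\[
b(m)\Delta,\qquad b(m)\,w(\alpha(i))\,\|S(i)-S(j)\|,\qquad b(m)\frac{|w(\alpha(i))-w(\alpha(j))|}{1+w(\alpha(j))}
\]
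by $CK(i,j)$. For the first, this follows from $w(t)\geq t$.

Consider the second. If $\alpha(i)\leq(2C_0+2)\log m$, then $w(\alpha(i))\leq Cw(\log m)$ by doubling, and the term is at most $C\|S(i)-S(j)\|/m$. Otherwise we use that a doubling weight grows at most polynomially, so that $w(t)\leq Ce^{t/2}$. Lemma \ref{flag-lemma} then gives
\[
w(\alpha(i))\|S(i)-S(j)\|\leq Ce^{C_0\log m-\alpha(i)/2}\leq C/m,
\]
and the term is at most $C/m^2$.

For the third, let $M\coloneqq\max\{\alpha(i),\alpha(j)\}$. By convexity, the numerator is at most $\Delta w'(M)$. If $M\geq2\Delta$, then $\alpha(j)\geq M/2$, so $w'(M)\leq1+w(M)\leq C(1+w(\alpha(j)))$. The term is then at most $Cb(m)\Delta$, which we have already bounded. If $M<2\Delta$, then by convexity and doubling,
\[
w'(M)\leq w'(2C_0\log m)\leq\frac{w(4C_0\log m)}{2C_0\log m}\leq C\,\frac{w(\log m)}{\log m},
\]
and the term is at most $C\Delta/(m\log m)$.
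\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{metric-thm}
Let $\Gamma$ be a discrete subgroup of $\SL_n(\R)$ with $\Gamma\cap\SO(n)=\{1\}$, let $w$ be an admissible weight, and let $\kappa>0$.
\begin{enumerate}
\item If $\int_1^\infty dt/w(t)<\infty$, then $(C_r^\ast(\Gamma),\Hil,D_w,\rho_w)$ is a $\kappa$-metric twisted spectral triple. For $w(t)=e^t-1$ it is also finitely summable.
\item If $\Gamma$ contains a nontrivial unipotent element and $w$ is doubling, then the triple is $\kappa$-metric if and only if $\int_1^\infty dt/w(t)<\infty$. When the integral diverges, the state space has infinite diameter.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), by Propositions \ref{resolvent-prop} and \ref{triple-prop} and Rieffel's criterion, we only need to show that
\[
\mathcal B\coloneqq\{a=a^\ast\in\A_w:\tau(a)=0,\ \Lip_{w,\kappa}(a)\leq1\}
\]
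is totally bounded. Let $\gamma\neq1$. Since $\gamma\notin\SO(n)$, there is $k$ with $\alpha_k(\gamma)>0$. As $\Gamma\subseteq Y$, we may look at the $(\gamma,1)$ entry of $[\alpha_k,a]$, and \eqref{extract-eq} gives $|\widehat a(\gamma)|\leq1/\alpha_k(\gamma)$ for $a\in\mathcal B$. So every Fourier coefficient is bounded on $\mathcal B$.

Let $\varepsilon>0$. By Proposition \ref{main-prop}, there is $T$ such that
\[
\|a-a'\|\leq\sum_{r(\gamma)\leq2T}|\widehat a(\gamma)-\widehat{a'}(\gamma)|+\varepsilon\qquad(a,a'\in\mathcal B).
\]
The sum has finitely many terms. We can therefore split $\mathcal B$ into finitely many pieces on each of which it is at most $\varepsilon$. These pieces have diameter at most $2\varepsilon$, and (1) follows. Statement (2) follows from (1) and Proposition \ref{sharp-prop}.
\end{proof}

\subsection{Examples}

\begin{example}[Discrete linear groups]\label{all-ex}
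Let $\Gamma$ be any discrete subgroup of $\mathrm{GL}_m(\R)$. The map $g\mapsto g\oplus(\det g)^{-1}\oplus1$ embeds it discretely in $\SL_n(\R)$, with $n=m+2$, and no nontrivial element of the image is central. For such an element $\gamma$, the set of $h$ with $h\gamma h^{-1}\in\SO(n)$ is a proper analytic subset of $\SL_n(\R)$, since compact normal subgroups of $\SL_n(\R)$ are central. So almost every conjugate of the image meets $\SO(n)$ trivially. By Theorem \ref{metric-thm}, $C_r^\ast(\Gamma)$ carries a finitely summable $\kappa$-metric twisted spectral triple for which all of $\C\Gamma$ is Lipschitz. When $\Gamma$ is not amenable, $C^\ast_r(\Gamma)$ has no finitely summable untwisted spectral triple \cite{Connes89}.
\end{example}

\begin{example}[{The groups $\SL_m(\Z)$}]
For $p>0$, the weight defined by $w(0)=0$ and $w'(t)=(1+p^{-1}\log(1+t))^p$ is admissible and doubling, and it is comparable to $t(\log t)^p$ at infinity. For $\SL_m(\Z)$ with $m\geq2$, embedded as above, the triple is metric exactly when $p>1$.
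\end{example}

\begin{example}[Rank one]
Let $\Gamma$ be a lattice in a connected simple Lie group of real rank one with trivial center, and let $o$ have trivial stabilizer. Theorem \ref{rate-thm}, together with Austad's theorem for cocompact actions on hyperbolic spaces \cite{Austad26}, shows that the length $d(o,\gamma o)$ makes $\C\Gamma$ a compact quantum metric space if and only if $\Gamma$ is uniform. For instance it fails to do so for $\mathrm{PSL}_2(\Z)$, although every word length on this group succeeds \cite{OR05}.
\end{example}

\begin{remark}[Scope]
Two cases are not decided here. For uniform lattices of higher rank, we obtain metric twisted triples and the bound of Proposition \ref{log-prop}, but we do not determine whether Connes' untwisted triples are metric. Nor do we treat word lengths on $\SL_n(\Z)$ for $n\geq3$: Lemma \ref{variation-lemma} does not apply to them, and the commutator estimates do not transfer under quasi-isometry. Finally, a linear twist is a flexible object. The content of Theorem \ref{metric-thm} is the metric property of the explicit seminorm $\Lip_{w,\kappa}$, and we make no claim about a $K$-homology class of $D_w$.
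\end{remark}

\begin{thebibliography}{99}

\bibitem{AC04} C.~Antonescu and E.~Christensen, \emph{Metrics on group $C^\ast$-algebras and a non-commutative Arzel\`a--Ascoli theorem}, J. Funct. Anal. \textbf{214} (2004), 247--259.

\bibitem{Austad26} A.~Austad, \emph{Compact quantum metric spaces from weakly geodesic length functions on hyperbolic groups}, arXiv:2608.28303.

\bibitem{AK26} A.~Austad and D.~Kyed, \emph{Length functions and quantum metrics on group algebras}, arXiv:2611.18178.

\bibitem{BPS19} J.~Bochi, R.~Potrie, and A.~Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. \textbf{21} (2019), 3343--3414.

\bibitem{CTWY08} X.~Chen, R.~Tessera, X.~Wang, and G.~Yu, \emph{Metric sparsification and operator norm localization}, Adv. Math. \textbf{218} (2008), 1496--1511.

\bibitem{CR17} M.~Christ and M.~A. Rieffel, \emph{Nilpotent group $C^\ast$-algebras as compact quantum metric spaces}, Canad. Math. Bull. \textbf{60} (2017), 77--94.

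\bibitem{Connes89} A.~Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 207--220.

\bibitem{Connes94} A.~Connes, \emph{Noncommutative geometry}, Academic Press, 1994.

\bibitem{CM08} A.~Connes and H.~Moscovici, \emph{Type III and spectral triples}, Traces in number theory, geometry and quantum fields, Aspects Math. E38, Vieweg, 2008, pp.~57--71.

\bibitem{vdD98} L.~van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.

\bibitem{KM68} D.~A. Kazhdan and G.~A. Margulis, \emph{A proof of Selberg's hypothesis}, Mat. Sb. \textbf{75} (1968), 163--168.

\bibitem{Klisse26} M.~Klisse, \emph{Word-length spectral triples of $(\Z/2\Z)\wr\mathbb F_d$ are not metric}, arXiv:2608.12080.

\bibitem{Latremoliere26} F.~Latr\'emoli\`ere, \emph{Metric spectral geometry of $\Z^d$-crossed products beyond equicontinuity}, arXiv:2610.05952.

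\bibitem{NT96} F.~Nazarov and S.~Treil, \emph{The hunt for a Bellman function: applications to estimates for singular integral operators and to other classical problems of harmonic analysis}, Algebra i Analiz \textbf{8} (1996), no.~5, 32--162.

\bibitem{OR05} N.~Ozawa and M.~A. Rieffel, \emph{Hyperbolic group $C^\ast$-algebras and free-product $C^\ast$-algebras as compact quantum metric spaces}, Canad. J. Math. \textbf{57} (2005), 1056--1079.

\bibitem{CK26} \emph{Quantum metrics on Cuntz--Krieger algebras from fractional Laplacians}, preprint, arXiv:2612.23781.

\bibitem{Rieffel98} M.~A. Rieffel, \emph{Metrics on states from actions of compact groups}, Doc. Math. \textbf{3} (1998), 215--229.

\bibitem{Rieffel02} M.~A. Rieffel, \emph{Group $C^\ast$-algebras as compact quantum metric spaces}, Doc. Math. \textbf{7} (2002), 605--651.

\bibitem{Wilkie96} A.~J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. \textbf{9} (1996), 1051--1094.

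\end{thebibliography}

\end{document}
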